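\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\pow}{\mathrm{pow}}
\newcommand{\Cech}{\v{C}ech}

\title{A Short Proof of Dimensionality Reduction for the $k$-Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a finite set of points in Euclidean space. Arya, Boissonnat, Dutta and Lotz showed that a linear map which nearly preserves the pairwise distances of $P$ nearly preserves its \Cech{} filtration for the $k$-distance. We give a short, self-contained proof. It minimizes one differentiable function, expands one double sum, and takes an average. The first two steps prove Kirszbraun's one-point extension lemma, with no appeal to convex hulls, separation or duality. No structural property of smallest enclosing balls is needed.

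The constants obtained are optimal and the map need not be linear. The argument also covers the approximate $k$-distance, and the $k$-distance with any exponent.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Persistent homology describes a point cloud through the sublevel sets of a distance function. A single outlier can change this description completely. The $k$-distance of Chazal, Cohen-Steiner and M\'erigot~\cite{CCM} is more robust, since it takes the root mean square of the distances to the $k$ nearest data points. Its filtrations are expensive to build in high dimension, so one would like to reduce the dimension first.

\paragraph*{The Johnson-Lindenstrauss Lemma.}
A random linear map into $O(\e^{-2}\log n)$ dimensions is likely to change each distance between $n$ given points by a factor of at most $1\pm\e$~\cite{JL}. This guarantee concerns only the data points. Membership in a \Cech{} complex, however, is witnessed by a point of the ambient space that lies in several balls at once, and the guarantee says nothing about the image of that witness.

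\paragraph*{Dimension Reduction and Persistent Homology.}
Sheehy~\cite{Sheehy} and Lotz~\cite{Lotz} overcame this difficulty for the ordinary distance, and Sheehy asked about the $k$-distance. Arya, Boissonnat, Dutta and Lotz~\cite{ABDL} answered the question in four steps.
\begin{enumerate}
\item The center of a weighted simplex lies in the convex hull of its farthest vertices.
\item The squared radius is therefore a convex combination of power distances between vertices, up to a factor $1/2$.
\item The power distance between two weighted barycenters is an average of squared distances in $P$.
\item The convex combinations belonging to a simplex and to its image can be compared.
\end{enumerate}
Boissonnat and Dutta~\cite{BD} follow a similar plan for Gaussian kernels; see also~\cite{DD}. The plan can be condensed by convex duality, which expresses a squared radius as a largest variance (see Lim and McCann~\cite{LM} for the unweighted case). One must then prove that duality for weighted points and still carry out step~3.

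\paragraph*{Our Contribution.}
We prove the main theorem of~\cite{ABDL} without any of these steps. Given a witness $x$, we find a point $y$ in the target space whose distance to the image of \emph{each} data point is controlled by the corresponding distance from $x$. Averaging over $k$ data points then gives the theorem.

The existence of $y$ is Kirszbraun's lemma~\cite{Kirszbraun}. Quoting it would only move the difficulty, because its classical proof minimizes a maximum and again needs a convex hull statement like step~1 (see~\cite[2.10.40--43]{Federer}). Other proofs use Fenchel duality~\cite{RS} or convex envelopes~\cite{ALM}; see also the recent account~\cite{Gutev}. We instead minimize the sum of the squared violations of the required inequalities. This function is differentiable and its minimization is unconstrained. The violations at a minimizer serve as multipliers, and one line of algebra shows that they all vanish. The whole proof consists of this argument (Lemma~\ref{lem:witness}) and the averaging (Theorem~\ref{thm:main}).

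\begin{remark}
The ingredients have earlier sources. Lotz~\cite{Lotz} relates the unweighted problem to Kirszbraun's intersection property. Izzo, Silwal and Zhou~\cite{ISZ}, among others, use Kirszbraun's theorem to move centers across a Johnson-Lindenstrauss map. The double sum in Lemma~\ref{lem:witness} is the computation familiar from classical proofs of that theorem~\cite{Schoenberg,Federer}. Quadratic penalties go back to Courant~\cite{Courant}, and McShane~\cite{McShane} used them to produce Lagrange multipliers. We have not seen Kirszbraun's lemma proved with such a penalty, but we make no claim of priority for doing so.
\end{remark}

\paragraph*{Outline.}
Section~\ref{sec:prelim} fixes notation and proves the lemma. Section~\ref{sec:results} deduces the theorems, Section~\ref{sec:ext} extends them, and Section~\ref{sec:concl} has closing remarks. Numbered references to~\cite{ABDL} are to its arXiv version.

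\section{Preliminaries}
\label{sec:prelim}

Throughout, $P\subset\R^D$ is a set of $n\ge1$ points, $1\le k\le n$, and $\binom Pk$ is the set of $k$-element subsets of $P$. For $S\in\binom Pk$ let $b_S=\frac1k\sum_{p\in S}p$. For every $x\in\R^D$,
\begin{equation}\label{eq:mean}
\frac1k\sum_{p\in S}\|x-p\|^2=\|x-b_S\|^2+\frac1k\sum_{p\in S}\|b_S-p\|^2,
\end{equation}
because the cross term is a multiple of $\langle x-b_S,\sum_{p\in S}(b_S-p)\rangle=0$.

\subsection{Distortion Maps}

\begin{definition}
Let $0<\ell\le L$. A map $f:P\to\R^d$ is an \emph{$(\ell,L)$-distortion map} if
\[
\ell\|p-q\|\le\|f(p)-f(q)\|\le L\|p-q\|\qquad\text{for all }p,q\in P.
\]
\end{definition}

Such a map is injective, and its inverse on $f(P)$ is a $(1/L,1/\ell)$-distortion map.

\begin{remark}\label{rem:conv}
For $\e\in(0,1)$, ``distortion $1\pm\e$'' may refer to squared distances, so that $(\ell^2,L^2)=(1-\e,1+\e)$, or to plain distances, so that $(\ell,L)=(1-\e,1+\e)$. Definition~1 of~\cite{ABDL} is written for plain distances. Its Theorems~17--19 use squared distances, as they must: the map $p\mapsto(1+\e)p$ multiplies squared radii by $(1+\e)^2$. Working with $\ell$ and $L$ covers both conventions.
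\end{remark}

\subsection{$k$-Distance}

The \emph{$k$-distance} to $P$ is the function $d_{P,k}\ge0$ given by
\[
d_{P,k}^2(x)=\min_{S\in\binom Pk}\ \frac1k\sum_{p\in S}\|x-p\|^2 .
\]
A \emph{weighted point} is a pair $\hat z=(z,w)\in\R^D\times\R$, and the \emph{power distance} from $x$ to it is $\pow(x,\hat z)=\|x-z\|^2-w$. We use two families of weighted points.

The $k$-distance is represented by the \emph{weighted barycenters} $\hat b_S=\bigl(b_S,-\frac1k\sum_{p\in S}\|b_S-p\|^2\bigr)$, indexed by $S\in\binom Pk$. By~\eqref{eq:mean},
\begin{equation}\label{eq:exact}
\pow(x,\hat b_S)=\frac1k\sum_{p\in S}\|x-p\|^2 .
\end{equation}
The \emph{approximate $k$-distance} of Buchet et al.~\cite{BCOS} is represented by the weighted points $\hat p=(p,-d_{P,k}^2(p))$, indexed by $p\in P$. For these,
\begin{equation}\label{eq:approx}
\pow(x,\hat p)=\|x-p\|^2+d_{P,k}^2(p).
\end{equation}

\subsection{Persistent Homology}

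Take either family. A \emph{simplex} $\sigma$ is a nonempty set of its indices, and $\hat\sigma$ denotes the corresponding weighted points. The \emph{squared radius} is
\[
\rad^2(\hat\sigma)=\min_{x\in\R^D}\ \max_{\hat z\in\hat\sigma}\ \pow(x,\hat z).
\]
The minimum is attained, since the function of $x$ is continuous and tends to infinity with $\|x\|$. For $\alpha\ge0$, the \emph{\Cech{} complex} $\check C_\alpha(P)$ of the family consists of the simplices with $\rad^2(\hat\sigma)\le\alpha^2$.

A distortion map $f$ matches the indices for $P$ with those for $f(P)$, by $S\mapsto f(S)$ or $p\mapsto f(p)$. We use this to regard $\check C_\alpha(P)$ and $\check C_\alpha(f(P))$ as complexes on the same index set. We write $\widehat{f(\sigma)}$ for the weighted points of $f(\sigma)$, with barycenters and weights \emph{recomputed from $f(P)$ in $\R^d$}. If $f$ is linear, then $b_{f(S)}=f(b_S)$, so this agrees with the notation of~\cite{ABDL}.

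Two filtrations $(G_\alpha)$ and $(H_\alpha)$ are \emph{multiplicatively $\beta$-interleaved} if $G_{\alpha/\beta}\subseteq H_\alpha\subseteq G_{\beta\alpha}$ for all $\alpha\ge0$. These inclusions induce an interleaving of their persistent homology. This is what is meant by preserving persistent homology up to a factor $\beta$.

\subsection{Transferring a Witness}

\begin{lemma}[Kirszbraun]\label{lem:witness}
Let $f:P\to\R^d$ satisfy $\|f(p)-f(q)\|\le L\|p-q\|$ for all $p,q\in P$, where $L>0$. For every $x\in\R^D$ there is a $y\in\R^d$ such that
\[
\|y-f(p)\|\le L\|x-p\|\qquad\text{for all }p\in P.
\]
\end{lemma}

\begin{proof}
Write $t_+=\max(t,0)$, and note that $t\mapsto(t_+)^2$ has continuous derivative $2t_+$. Let $y$ minimize
\[
\Phi(y)=\sum_{p\in P}\Bigl(\bigl(\|y-f(p)\|^2-L^2\|x-p\|^2\bigr)_+\Bigr)^2
\]
over $\R^d$. A minimizer exists because $\Phi$ is continuous and tends to infinity with $\|y\|$. Put
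\[
u_p=L(x-p),\qquad v_p=y-f(p),\qquad \lambda_p=\bigl(\|v_p\|^2-\|u_p\|^2\bigr)_+ .
\]
Then $4\sum_p\lambda_pv_p=\nabla\Phi(y)=0$, and $\|v_p-v_q\|\le\|u_p-u_q\|$ by hypothesis. Expanding the squares and using $t_+\,t=(t_+)^2$, we get
\[
0\ \ge\ \frac12\sum_{p,q}\lambda_p\lambda_q\bigl(\|v_p-v_q\|^2-\|u_p-u_q\|^2\bigr)
\ =\ \Bigl(\sum_q\lambda_q\Bigr)\Bigl(\sum_p\lambda_p^2\Bigr)
-\underbrace{\Bigl\|\sum_p\lambda_pv_p\Bigr\|^2}_{=\,0}
+\Bigl\|\sum_p\lambda_pu_p\Bigr\|^2 .
\]
Since the $\lambda_p$ are nonnegative, they are all zero. This says that $\|v_p\|\le\|u_p\|$ for all $p$.
\end{proof}

\section{Distortion maps preserve $k$-distance \Cech{} filtrations}
\label{sec:results}

In this section $f:P\to\R^d$ is any $(\ell,L)$-distortion map. In each theorem it suffices to prove the upper bound, since the lower bound is the upper bound for the $(1/L,1/\ell)$-distortion map $f^{-1}$.

We begin with the values of the $k$-distance on $P$, which are needed only for the approximate version.

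\begin{theorem}\label{thm:pointwise}
For every $p\in P$,
\[
\ell^2d^2_{P,k}(p)\le d^2_{f(P),k}(f(p))\le L^2d^2_{P,k}(p).
\]
\end{theorem}

\begin{proof}
Average $\|f(p)-f(q)\|^2\le L^2\|p-q\|^2$ over $q\in S$, and minimize over $S\in\binom Pk$.
\end{proof}

The next statement is the main theorem. With $(\ell^2,L^2)=(1-\e,1+\e)$ and $f$ linear, it is~\cite[Theorem~18]{ABDL}.

\begin{theorem}[$k$-distance]\label{thm:main}
For every simplex $\hat\sigma$ of weighted barycenters,
\[
\ell^2\,\rad^2(\hat\sigma)\le\rad^2(\widehat{f(\sigma)})\le L^2\,\rad^2(\hat\sigma).
\]
\end{theorem}

\begin{proof}
Let $x$ attain the minimum defining $\rad^2(\hat\sigma)$, and let $y$ be given by Lemma~\ref{lem:witness}. Applying~\eqref{eq:exact} in both spaces,
\[
\rad^2(\widehat{f(\sigma)})
\le\max_{S\in\sigma}\frac1k\sum_{p\in S}\|y-f(p)\|^2
\le L^2\max_{S\in\sigma}\frac1k\sum_{p\in S}\|x-p\|^2
=L^2\,\rad^2(\hat\sigma).\qedhere
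\]
\end{proof}

\begin{theorem}[Approximate $k$-distance]\label{thm:approx}
The inequalities of Theorem~\ref{thm:main} also hold for every simplex $\hat\sigma$ of the weighted points $\hat p$, $p\in P$.
\end{theorem}

\begin{proof}
Choose $x$ and $y$ in the same way. By Lemma~\ref{lem:witness} and Theorem~\ref{thm:pointwise},
\[
\|y-f(p)\|^2+d^2_{f(P),k}(f(p))\le L^2\bigl(\|x-p\|^2+d^2_{P,k}(p)\bigr)
\qquad\text{for all }p\in P.
\]
Take the maximum over $p\in\sigma$ and use~\eqref{eq:approx}.
\end{proof}

\begin{corollary}\label{cor:interleave}
For both the exact and the approximate $k$-distance, and all $\alpha\ge0$,
\begin{equation}\label{eq:incl}
\check C_{\alpha/L}(P)\subseteq\check C_\alpha(f(P))\subseteq\check C_{\alpha/\ell}(P).
\end{equation}
Hence the two filtrations are multiplicatively $\max(L,1/\ell)$-interleaved. The factor is $(1-\e)^{-1/2}$ if $f$ preserves squared distances up to $1\pm\e$, and $(1-\e)^{-1}$ if it preserves distances up to $1\pm\e$.
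\end{corollary}

\begin{proof}
The inclusions restate Theorems~\ref{thm:main} and~\ref{thm:approx}. The two factors follow from $1+\e\le(1-\e)^{-1}$.
\end{proof}

This recovers Corollary~20 of~\cite{ABDL}, as well as the factor stated in the abstract of that paper. The maps $p\mapsto\ell p$ and $p\mapsto Lp$ show that the constants in Theorems~\ref{thm:pointwise}--\ref{thm:approx} cannot be improved.

\section{Extensions}
\label{sec:ext}

Only the values of $f$ on $P$ were used. Corollary~\ref{cor:interleave} therefore applies to each embedding considered in~\cite[Section~4]{ABDL}, whenever that embedding has the promised distortion on $P$. These are the projections for sets of bounded Gaussian width~\cite{Lotz} and for submanifolds~\cite{Clarkson}, and the nonlinear terminal embeddings of~\cite{NN}.

The exponent $2$ in the $k$-distance is not essential either. For $S\in\binom Pk$ and $1\le r<\infty$, put
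\[
m_{S,r}(x)=\Bigl(\frac1k\sum_{p\in S}\|x-p\|^r\Bigr)^{1/r},
\qquad
m_{S,\infty}(x)=\max_{p\in S}\|x-p\|.
\]
The \emph{$k$-distance with exponent $r$} is $\min_S m_{S,r}$. Its $\alpha$-sublevel set is the union of the compact convex sets $\{m_{S,r}\le\alpha\}$. Define its \Cech{} complex to be the nerve of these sets. For $r=2$ this is the complex used above. For $r=\infty$ the function is the distance to the $k$th nearest neighbor, which Sheehy~\cite{Sheehy} treated for random projections.

\begin{theorem}
For every $(\ell,L)$-distortion map $f$ and every $1\le r\le\infty$, the \Cech{} complexes for the $k$-distance with exponent $r$ satisfy~\eqref{eq:incl}.
\end{theorem}

\begin{proof}
Suppose that $m_{S,r}(x)\le\alpha/L$ for all $S\in\sigma$. The point $y$ of Lemma~\ref{lem:witness} satisfies $m_{f(S),r}(y)\le L\,m_{S,r}(x)\le\alpha$ for all $S\in\sigma$. This proves the first inclusion. Applying it to $f^{-1}$ gives the second.
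\end{proof}

\section{Conclusion and Future Work}
\label{sec:concl}

\paragraph*{Vietoris-Rips and Delaunay filtrations.}
The weighted Vietoris-Rips complex is the clique complex of the $1$-skeleton of the weighted \Cech{} complex, so it inherits~\eqref{eq:incl}. The weighted Delaunay and \Cech{} filtrations are nerves of convex covers of the same unions of balls. By the persistent nerve lemma~\cite{CO} they have the same persistent homology, so the factor in Corollary~\ref{cor:interleave} holds for Delaunay persistence as well.

\paragraph*{Kernels.}
After Lemma~\ref{lem:witness}, we used only that the functions defining the filtration are homogeneous and nondecreasing in the distances involved. The kernel power distances of~\cite{BD,DD} fall outside this class, since their weights contain pairwise terms of both signs. It would be interesting to find an equally direct argument for them.

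\end{document}
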